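# The Atiyah–Jones map is an equivalence when the metric varies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an $h$-principle for the instanton equation. For every $SU(2)$ or $SO(3)$ bundle of positive charge over a closed oriented four-manifold, the space of pairs consisting of a metric and an instanton with full holonomy is weakly contractible. Thus the Atiyah–Jones map from the moduli space taken over all metrics is an equivalence in every degree and every positive charge.

## 1. Introduction

Atiyah and Jones [AJ] compared the moduli space $\mathcal M_k$ of based $SU(2)$ instantons of charge $k$ on the round $S^4$ with the space $\mathcal B_k\simeq\Omega^3_kSU(2)$ of all based connections. They conjectured that the two agree in a range of degrees growing with $k$. The basic results are these.

**Theorem** [Boyer–Hurtubise–Mann–Milgram]. *The map $\mathcal M_k\to\mathcal B_k$ induces isomorphisms of homotopy groups in degrees at most $[k/2]-2$* [BHMM1, BHMM2].

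**Theorem** [Taubes]. *On a closed oriented Riemannian four-manifold, each relative homotopy class of the pair (connections, instantons) vanishes after sufficiently many instantons are glued in* [T2].

The first theorem has been extended to classical groups [K, Ti] and to ruled and rational surfaces [HM, G]. In all this work the metric is fixed and the charge grows. Some growth is necessary, since $\mathcal M_k$ has finite dimension. We show that the need for it disappears when the metric is allowed to vary.

Let $X$ be a closed connected oriented smooth four-manifold. Let $P\to X$ be a principal bundle with group $G=SU(2)$ or $SO(3)$ and charge $k=-\frac14p_1(\operatorname{ad}P)$. We use the anti-self-dual convention. Put
$$\mathcal I(P)=\{(g,A): F_A^{+_g}=0,\ \text{and the holonomy group of $A$ is } G\},$$
where $g$ is a Riemannian metric and the topology is $C^\infty$. Dividing by the based gauge group gives the *universal moduli space* $\mathcal U(P)$. It maps to the space $\mathcal B(P)$ of all connections modulo that group. On $S^4$ the holonomy condition is automatic for $k>0$, and we write $\mathcal U_k$.

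**Theorem A.** *For every $k\ge1$, the map $\mathcal U_k\to\Omega^3_kSU(2)$ is a weak homotopy equivalence.*

In particular $\pi_q(\mathcal U_1)\cong\pi_{q+3}(S^3)$ for all $q\geq1$, although $\mathcal M_1\simeq SO(3)$. Theorem A is a special case of our main result.

**Theorem B.** *For every $X$ and every $P$ with $k>0$, the space $\mathcal I(P)$ is weakly contractible. Hence $\mathcal U(P)\to\mathcal B(P)$ is a weak homotopy equivalence.*

For $k\le0$ the space $\mathcal I(P)$ is empty. So positivity of the charge is the only obstruction, even in families.

**Corollary.** *Any two instantons on $P$ with holonomy $G$, for any two metrics, are joined by a path of instantons. More generally, take a bundle with smooth oriented fibre $X$ over a finite complex, and a $G$-bundle on its total space with positive charge on the fibres. Then there are a fibrewise metric and a fibrewise instanton with holonomy $G$, and this pair is unique up to homotopy.*

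Our metrics are highly distorted. Theorem B does not decide the Atiyah–Jones conjecture for a fixed metric on a general four-manifold. The proof also uses $\dim G=3$ essentially.

## 2. Outline of proofs

Only the conformal class of $g$ matters. We call $(g,A)$ a *pair*, and an *instanton* if $F^+=0$. Families are continuous in the $C^\infty$ topology. By Chern–Weil theory,
$$\|F^-\|^2-\|F^+\|^2=E_P$$
for every pair, where $E_P>0$ is a constant.

The problem is to extend a family of instantons from the boundary of the cube $D=[0,1]^j$ to its interior. In §6 we reduce to the case where the family equals a fixed *standard instanton* (§3.1) on small balls about marked points $o_1,\dots,o_l$, with $l\geq1$.

Inside the first ball choose disjoint small closed balls $B,B',B''$ missing $o_1$. Let $Z$ be the union of $B$, $B''$ and small closed balls about the marked points. A family of pairs over $D$ is *admissible* if it is standard near $Z$ and consists of instantons over $\partial D$.

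**Theorem C.** *Suppose that an admissible family is also standard on $B'$, and that the energy in $Z\cup B'$ is less than $E_P$. Then for each $\delta>0$ there is an admissible family with the same boundary values and with $\|F^+\|^2\le\delta$.*

**Theorem D.** *There is $\delta>0$, depending only on $j$, $E_P$ and the instanton on $B$, with the following property. Every admissible family with $\|F^+\|^2\le\delta$ has the same boundary values as a family of instantons. The curvature of the latter at the marked points can be taken arbitrarily close to the standard one.*

For Theorem C we cancel self-dual against anti-self-dual curvature across handles. We then remove the handles by surgery at negligible cost in energy. The cancellation is akin to the attraction between instantons and anti-instantons used in [T1].

This process gives no control of the metric, so it is crucial that $\delta$ in Theorem D is independent of the metric. We first replace $F^+$ by many small dipole sources, following the method of Taubes [T2] and Donaldson [D]. They realize each dipole by a new instanton, which raises the charge. We instead join each dipole to $B$ by a thin tube, and fill the resulting region with a symmetric solution that draws its energy from $B$. The filling uses Witten's ansatz [W] and the fact that a definite connection determines a conformal structure [U, FP].

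Both proofs use a *grid cover* of $D$. Divide $D$ into small equal cubes, enlarge each by the factor $3/2$, and colour them by position modulo $3$. There are $N=3^j$ colours, and cubes of one colour have disjoint closures.

## 3. Definite and symmetric connections

### 3.1. Definite connections

Identify the Lie algebra with $(\mathbb R^3,\times)$, and write $b\wedge b=\frac12[b\wedge b]$.

A connection is *definite* at a point if its curvature components span a three-plane on which the wedge product is negative definite. This is an open condition. The plane is $\Lambda^-$ for exactly one conformal class. Consequently, *if an instanton is changed on a compact set and the new connection is definite there, it is again an instanton*, for a conformal class changed only on that set.

We combine this observation with the formula
$$F_{A+\chi b}=(1-\chi)F_A+\chi F_{A+b}+d\chi\wedge b-\chi(1-\chi)\,b\wedge b. \tag{3.1}$$

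Write $z=(t,x)\in\mathbb R\times\mathbb R^3$, $\rho=|x|$ and $n=x/\rho$. For $(a,b,c)$ cyclic, put
$$\omega_a^\pm=dx_b\wedge dx_c\pm dt\wedge dx_a,\qquad \Omega^\pm=\sum_a e_a\otimes\omega_a^\pm .$$
For $\sigma=\pm1$, the *standard instanton* on $|z|<1/2$ is the flat metric together with
$$A_\sigma=\frac{2(t\,dx-x\,dt-x\times dx)}{|z|^2-\sigma},\qquad F_{A_\sigma}=\frac{4\sigma\,\Omega^-}{(1-\sigma|z|^2)^2}.$$
It is $SO(4)$-invariant up to constant gauge transformations.

Fix coordinates and a trivialization near $o\in X$. Let $\operatorname{ev}_o(g,A)$ be the Euclidean anti-self-dual part of $F_A(o)$, a $3\times3$ matrix. An instanton is definite at $o$ exactly when this matrix is invertible.

**Lemma 3.1.** *Let a compact family of instantons be definite at $o$. A homotopy $M_\tau$ from $\operatorname{ev}_o$ to $4\sigma\Omega^-$ through invertible matrices, smooth in $\tau$, lifts after reparametrization to a homotopy of instantons. The lift is supported in any given neighbourhood of $o$, and ends at a family equal to $A_\sigma$ near $o$.*

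*Proof.* Write $F_A(o)=(1+\mu)M_0$, where $\mu:\Lambda^-\to\Lambda^+$ has norm less than one. Then $F_\tau=(1+(1-\tau)\mu)M_\tau$ is definite. In radial gauge $A=\frac12\iota_zF_0+O(|z|^2)$. So (3.1) lets us deform $A$ to $\frac12\iota_zF_0$ on a small ball.

Now use the forms $\frac12\iota_zF_{\tau\chi(z)}$. Here $\chi=1$ near $0$, the support of $\chi$ is very small, and $|z||d\chi|$ is small. Their curvature is uniformly close to $F_{\tau\chi(z)}$, so they are definite. At $\tau=1$ the form near $0$ is the linear part of $A_\sigma$, and (3.1) applies again.

The radial gauges agree with the fixed trivialization at $o$. A homotopy of gauge transformations makes them agree near $o$. ∎

### 3.2. Symmetric instantons

Let $SO(3)$ rotate $x$ and the Lie algebra simultaneously. Let $J$ be a positively oriented complex structure on the $(t,\rho)$-plane for which $\rho\mapsto-\rho$ is antiholomorphic. Write $*$ for its Hodge star and $J_0$ for the usual structure.

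Let $u=\rho^2\Psi$, with $\Psi$ smooth and even in $\rho$, and put $v=\sigma u$. Then
$$A(J,u)=(e^v-1)\,n\times dn-n\,{*dv}$$
is a smooth invariant connection. If $\omega$ is the area form of the unit sphere, its curvature is
$$n\big((e^{2v}-1)\omega-d{*dv}\big)+e^v\big(dv\wedge(n\times dn)+{*dv}\wedge dn\big). \tag{3.2}$$

Suppose that $\Psi>0$ and that $u$ is strictly $J$-subharmonic. Give $\{\rho>0\}$ the metric in the class $J$ with area form $d{*dv}/(e^{2v}-1)$. Then (3.2) is anti-self-dual for its product with the unit sphere. The connection is definite along the axis $\rho=0$, so this conformal class extends smoothly over the axis. We call such a pair a *symmetric instanton*.

Conversely, an invariant connection has the form
$$(\phi_1-1)\,n\times dn+\phi_2\,dn+n\,a.$$
With $\Phi=\phi_1+i\phi_2$, its curvature on the orbit spheres is $(|\Phi|^2-1)n\omega$. If $\Phi$ never vanishes, a gauge transformation $\exp(fn)$ makes it positive. The instanton equation for an invariant metric then gives $a=-{*d}\log\Phi$. So an invariant instanton with $\Phi\ne0$ and $\sigma(|\Phi|^2-1)/\rho^2>0$ is gauge equivalent to a symmetric one.

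Let $\mathcal D$ be the Dirichlet-to-Neumann operator of the unit disc.

**Lemma 3.2.** *Let $\Sigma\subset\{\rho>0\}$ be a smooth closed disc, with boundary positively parametrized by $\theta\in\mathbb R/2\pi\mathbb Z$. Let $u$ be positive and strictly $J_0$-subharmonic near $\partial\Sigma$. Along $\partial\Sigma$ write $u=h(\theta)$ and $*du=\nu(\theta)d\theta$. Suppose that*
$$\nu>\mathcal Dh. \tag{3.3}$$
*Then the germ $(J_0,u)$ extends over $\Sigma$ to a complex structure and a positive strictly subharmonic function. This also holds in families over a cube.*

*Proof.* Extend the parametrization to a diffeomorphism from the unit disc whose derivative is conformal along the boundary. Over a cube this can be done continuously, by isotopy extension. It transports the complex structure of the disc to a structure $J_1$ that equals $J_0$ along $\partial\Sigma$.

Change $J_1$ in a thin collar to a structure $J$ equal to $J_0$ near $\partial\Sigma$. As the collar shrinks, $J\to J_1$ in $C^{1/2}$. By Schauder estimates, the $J$-harmonic extension of $h$ therefore has outward flux less than $\nu$.

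Add a small strictly subharmonic function vanishing on the boundary. The result $u_1$ is positive and strictly subharmonic, and it exceeds $u$ just inside $\partial\Sigma$. For a small constant $\eta>0$, take a regularized maximum of $u$ and $u_1-\eta$ in a thin strip, and use $u_1-\eta$ further inside. All the small constants can be chosen uniformly in a compact family. ∎

Fix an even smooth function $0\le\psi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Regard it also as a function on the circle. By the Hopf lemma, $\mathcal D(\psi^2)<0$ wherever $\psi=0$. Hence $2\ell\psi>\mathcal D(\psi^2)$ for some large constant $\ell\geq 8$. There is therefore an absolute constant $\delta_0>0$ such that (3.3) holds whenever
$$\|h-\psi^2\|_{C^{1,1/2}}+\|\nu-2\ell\psi\|_{C^0}<\delta_0. \tag{3.4}$$

**Lemma 3.3.** *Let $u_0=\rho^2\Psi_0$ on $|z|\leq1$, with $\Psi_0/c$ sufficiently $C^2$-close to $1$ for some $c>0$. Consider a compact family of symmetric instantons equal to $A(J_0,u_0)$ for $|z|\ge1/2$. It can be deformed to $A(J_0,u_0)$ through instantons, relative to a neighbourhood of $|z|=1$.*

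*Proof.* A cutoff deforms $u_0$ to $c\rho^2$ near $|z|=3/4$ and preserves strict subharmonicity. So it suffices to contract a compact family of compactly supported modifications $(J,u)$ of $(J_0,c\rho^2)$. Any compact support is allowed during the contraction, because the dilations $u\mapsto R^{-2}u(R\,\cdot)$ shrink supports.

Let $J_\tau$ be obtained by scaling the Beltrami coefficient of $J$ to zero. Let $f_\tau$ be its uniformizing diffeomorphism, normalized to differ from the identity by $O(|z|^{-1})$. It commutes with reflection in the axis.

The function $u_\tau=c(\operatorname{Im}f_\tau)^2$ is strictly $J_\tau$-subharmonic. Moreover $u_\tau/\rho^2$ is positive and equals $c+O(|z|^{-2})$, with corresponding bounds on derivatives. So $u_\tau$ can be cut off to $c\rho^2$ at a large radius. Join $u$ linearly to the initial member of this path, and then follow the path. ∎

## 4. Proof of Theorem C

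Put $\mathcal E=\|F^+\|^2$, so that $\|F\|^2=2\mathcal E+E_P$. Let $Y=1+\max\|F\|^2$ and $D_0=\{\mathcal E\ge\delta/2\}$.

We find a modification that lowers $\mathcal E$ on $D_0$ by an amount depending only on $\delta$, $Y$ and $j$. Elsewhere it raises $\mathcal E$ by as little as we please. It preserves the hypotheses after $B'$ is replaced by a smaller ball. Finitely many repetitions then prove the theorem.

**The gain from a handle.** Take two Euclidean balls, of radii $\varrho_1,\varrho_2$, with connection forms $\frac12\iota_zF_i$ for constant $F_i$. In cylindrical coordinates these forms are $e^{-2t}\vartheta_i$ on $[0,\infty)\times S^3$.

The decomposition of $F_i$ gives $\vartheta_i=\vartheta_i^++\vartheta_i^-$, with the two parts in the eigenspaces of $*d$ for the eigenvalues $\pm2$. Their $L^2$ norms are a fixed multiple of $\varrho_i^2|F_i^\pm|$. The $i$th ball has energy $2|\vartheta_i|^2$, up to cubic terms.

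Remove both balls and insert $[0,T]\times S^3$. The gluing uses an orientation-reversing isometry of $S^3$ and an element of $G$. On the cylinder use the connection
$$\vartheta(t)=\frac{\sinh(2T-2t)\,\vartheta_1+\sinh(2t)\,\vartheta_2}{\sinh 2T}.$$
The corners can be smoothed at arbitrarily small cost. The quadratic part of the energy is $\int(|\dot\vartheta|^2+4|\vartheta|^2)\,dt$. With $\tau=e^{-2T}\le\frac12$, the energy therefore changes by
$$\frac{4\tau^2(|\vartheta_1|^2+|\vartheta_2|^2)-8\tau\langle\vartheta_1,\vartheta_2\rangle}{1-\tau^2}+O(|\vartheta_1|^3+|\vartheta_2|^3), \tag{4.1}$$
uniformly in $T$.

The isometry exchanges the two eigenspaces, so
$$\langle\vartheta_1,\vartheta_2\rangle=\langle\vartheta_1^+,\vartheta_2^-\rangle+\langle\vartheta_1^-,\vartheta_2^+\rangle .$$
It also rotates them independently. Average over the first rotation and over $G$. The first term has mean zero and mean square $\frac19|\vartheta_1^+|^2|\vartheta_2^-|^2$. Its maximum is therefore at least $\frac19|\vartheta_1^+||\vartheta_2^-|$. The second term has mean zero over the other rotation. Hence the gluing can be chosen with
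$$\langle\vartheta_1,\vartheta_2\rangle\ge\tfrac19|\vartheta_1^+||\vartheta_2^-|. \tag{4.2}$$

**Many handles.** Off $Z\cup B'$, both $|F^+|^2$ and $|F^-|^2$ have integral at least $\delta/2$ for $p\in D_0$. Choose $2N$ disjoint sets $X_c^\pm$ there, two for each colour $c$, each a finite disjoint union of closed balls. By distributing small balls evenly we can ensure that
$$\int_{X_c^\pm}|F_p^\pm|^2\ge\frac{\delta}{8N}\qquad(p\in D_0).$$

Fix $p_0\in D_0$ and a colour $c$. The metric $|F^\pm|g$ has volume form $|F^\pm|^2d\mathrm{vol}$. Pack small equal balls for this metric into a compact part of $X_c^\pm$ where $F^\pm\ne0$. For small $r$ this gives, in each of $X^+_c$ and $X_c^-$, at least $c_1\delta r^{-4}$ disjoint balls $B(y,2\varrho)$ with $\varrho^2|F^\pm(y)|=r^2$. Here $c_1>0$ depends only on $j$. Pair off this many balls of opposite signs.

Using radial gauge and (3.1), make the metric flat and the connection linear on a neighbourhood of each $B(y,\varrho)$. This costs $o(r^4)$ per ball. Attach handles satisfying (4.2). By (4.1) the total change in energy is at most
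$$\frac{CY\tau^2-c_2\delta\tau}{1-\tau^2}+o(1), \tag{4.3}$$
where $C,c_2>0$ depend only on $j$. Choose $\tau_*=\tau_*(\delta,Y,j)$ so that the fraction is negative on $(0,\tau_*]$. At $\tau_*$ we obtain a definite gain.

**Removing the handles.** Join the centres of each pair by an embedded arc. It should be radial in the two balls, and leave them at points matched by the gluing. It should avoid $Z$, the other balls and the sets $X^\pm_{c'}$ for $c'\ne c$.

The holonomy on $B'$ is $G$. By a detour through $B'$ we can thus make parallel transport along the arc approximate the required element of $G$. Use this transport for the gluing. The arc and a generator of the cylinder then form a circle with trivial holonomy.

Start with $T$ very large and with the forms $e^{-2t}\vartheta_i$ cut off to zero on the middle of the cylinder. Deform linearly to $\vartheta(t)$, and then decrease $T$ until $\tau=\tau_*$. By convexity of the quadratic energy and (4.3), the energy never rises appreciably. Each circle keeps trivial holonomy.

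Along this path, choose gauges near each circle in which the connection form vanishes on the circle. Cut the form off to zero in a tube of radius $\varepsilon$. The curvature stays bounded, so the cost is $O(\varepsilon^3)$. Replace a thinner tube $S^1\times B^3$ by $B^2\times S^2$, with the product connection and any extension of the metric. This costs nothing.

At the start of the path, the handle and the surgery lie in a thin four-ball about the arc, on which the connection is a product. Surgery on the generating circle of $B^4\#(S^1\times S^3)$ gives $B^4$ relative to its boundary. So the surgered manifold and bundle are identified with $X$ and $P$.

The start of the path is joined to the original pair by the cutoffs just described, followed by a change of metric where the connection is flat. We have thus obtained a path of pairs on $P$ itself. Along it the energy rises by as little as we please, and at its end the energy has fallen by a definite amount.

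**Parameters.** The same balls, arcs and linear models work for $p$ near $p_0$. Take a grid cover so fine that each cube $U$ meeting $D_0$ lies in such a neighbourhood, for every colour, and misses $\partial D$.

For $U$ use the construction of its own colour, with arcs of different colours made disjoint by general position. Run the path for a time that is zero near $\partial U$ and maximal on the unenlarged cube. Different colours act on disjoint parts of $X$, so their energy changes add. Finitely many thin tubes leave some ball in $B'$ untouched. ∎

## 5. Proof of Theorem D

### 5.1. Normalizations

Write $e=F^+$. After reparametrizing $D$, assume that $e=0$ on a collar of $\partial D$. By Cauchy–Schwarz, it suffices to treat families with
$$\int_X|e||F|<v_0,$$
where $v_0$ may depend on $j$ and on the instanton on $B$.

Start with metrics equal to the flat one on $B$. Rescale them by $(|e|^2|F|^2+\eta^2)^{1/4}$, with $\eta>0$ small. Then
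$$|e||F|\le1,\qquad \operatorname{vol}X\le2v_0,$$
and the metric on $B$ is still flat. Choose a continuous positive function $K\ge|F|$ on $D\times X$ with $K|e|\le2$.

Constants $C$ depend only on $j$. Constants $C'$ may depend on the family and on parameters already fixed. We choose constants $\kappa,R_1,R_2$ depending only on $j$, and then $v_0$. After that we choose, in order, $s$ small, $m_0$ small, $R_3$ large and $\varepsilon$ small. The notation $o(1)$ refers to these last choices and is uniform over $D$.

### 5.2. Dipoles

The linear part of $A(J_0,\rho^2\Psi)$ is
$$L(\Psi)=v\,n\times dn-n\,{*dv},\qquad v=\sigma\rho^2\Psi .$$
By (3.2),
$$d^+L(\Psi)=-\frac\sigma2(\Delta_6\Psi)\sum_{a,b}x_ax_b\,e_a\otimes\omega_b^+,\qquad \Delta_6=\partial_t^2+\partial_\rho^2+\frac4\rho\,\partial_\rho .$$

Fix a smooth positive radial function $\Psi_1$ equal to $|z|^{-4}$ for $|z|\ge\frac12$, and put $\Psi_r(z)=r^{-4}\Psi_1(z/r)$. The function $|z|^{-4}$ is a multiple of the fundamental solution in $\mathbb R^6$. Hence $d^+L(\Psi_r)$ is supported in $|z|\le r/2$, and its integral is $c_0\sigma\Omega^+$ for an absolute constant $c_0>0$.

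Choose oriented orthonormal frames of $T_yX$ and $\operatorname{ad}P_y$. Normal coordinates and radial gauge transplant $L(m\Psi_r)$ to a *dipole* at $y$, of strength $m$ and radius $r$. Its *source* is the self-dual part of the transplanted form $d^+L(m\Psi_r)$.

The *moment* of the dipole is $mM$, where $M$ is $c_0\sigma\Omega^+$ in these frames. The possible $M$ form an $SO(3)$-orbit. An orbit of the octahedral group consists of $24$ matrices that sum to zero and span $\Lambda^+\otimes\operatorname{ad}P$. They therefore span it with nonnegative coefficients.

### 5.3. Placing the dipoles

Take a fine grid cover of $D$ with a partition of unity $\theta_U$. Metrics over nearby cubes should agree within a factor of two. We use only cubes $U$ on which $e\not\equiv0$, and these avoid a smaller collar of $\partial D$.

For each $U$ choose a maximal $s$-separated set in $X$, and a corresponding partition of unity $\chi_V$ with the usual derivative bounds at scale $s$. Discard the cells $V$ on which $e$ vanishes throughout $U$.

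In each remaining cell choose $24$ *sites*. Choosing them successively, we can keep all sites of cubes at grid distance at most two $20\kappa s$ apart, with $\kappa=\kappa(j)>0$. Each $U$ has at most $Cv_0s^{-4}$ sites. For $p\in U$, choose continuously at each site $y$ a matrix $M_y$ and a strength $m_y\geq0$ such that, in a radial frame,
$$\sum_{y\in V}m_yM_y=\theta_U\int\chi_Ve+O(s^5),\qquad m_y\le C\theta_Us^4\big(|e(y)|+o(1)\big). \tag{5.1}$$

On $B$ the curvature is $2\sigma c\,\Omega^-$, with $c$ a positive function. Define $\lambda$ by
$$(\min_Bc)\,\lambda^2=R_2s^2.$$
For each colour choose $Cv_0s^{-4}$ balls $B_i\subset B$ of radius $\lambda$, all with disjoint doubles. Their total volume is at most $CR_2^2v_0/(\min c)^2$. They therefore fit if $v_0$ is a sufficiently small multiple of the energy in $B$. This is the only condition on $v_0$.

Assign the sites of each $U$ to distinct balls of its colour. On $B_i$ use centred Euclidean coordinates $(t,x)$ whose axis passes through the centre of the standard instanton. Then $A$ is $SO(3)$-invariant on $B_i$.

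Prolong the positive axis of $B_i$ to an embedded arc through its assigned site. The arc should avoid $B''$, the marked points and the other balls $B_{i'}$. It should stay $2\kappa s$ away from the other sites of $U$ and of adjacent cubes. These obstacles are well separated balls, so the lengths can be bounded independently of $s$. Arcs from different $B_i$ can be taken disjoint.

Extend $(t,x)$ to coordinates near the arc that are isometric along it and are normal coordinates within $\kappa s$ of the site. Use the *axial gauge* for $A$, which is parallel along the axis and radial in $x$. Twist the normal frame along the arc so that the frames at the site give $M_y$. This can be done continuously over the contractible set $U$.

We now place one dipole on the axis of each $B_i$, at a position $t=t_i(p)$ continuous on all of $D$. Outside the cubes that use $B_i$ it is *parked* at $t=\lambda/8$. Inside such a cube $U$ it moves along the arc, and it is at its site $y$ on $\operatorname{supp}\theta_U$. Its strength and radius are
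$$m=m_0+m_y,\qquad r=(m/R_1K)^{1/4}.$$
Here $m_y=0$ off $\operatorname{supp}\theta_U$, and $K$ is evaluated at the dipole. For $R_1$ large, (5.1) gives
$$10r\le\kappa s,\qquad m/r^2\le CR_1^{1/2}s^2. \tag{5.2}$$
Let $S_1$ be the sum of the sources. It is bounded in $L^\infty$ independently of $s$, and $S_1-e\to0$ weakly.

Choose a nonzero function $\chi_0\ge0$ supported in the interior of $B''$. By unique continuation, $d_A^+d_A^*+\chi_0$ is invertible on self-dual forms. Put
$$Q=d_A^*(d_A^+d_A^*+\chi_0)^{-1},\qquad \alpha_1=Q(S_1-e).$$
Then $d_A^+Qf=f$ off $B''$. Elliptic $L^q$ estimates and compact embedding give $\alpha_1=o(1)$ and $F^+_{A+\alpha_1}-S_1=o(1)$ in $C^{1/2}$.

**Lemma 5.1.** *Within distance $10r$ of each dipole,*
$$|F_{A+\alpha_1}-dL(m\Psi_r)|\le CK,$$
*with $C$ independent of $R_1$ and $R_2$. Moreover $F_{A+\alpha_1}=F_A+o(1)$ on $B''$, at the marked points, and on the half-balls $B_i\cap\{t\le0\}$.*

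*Proof.* The operator $d_AQ$ is pseudodifferential of order zero, with a universal principal symbol. At distance $d$ from the diagonal, its kernel is bounded by $Cd^{-4}+C'$, and the gradient of the kernel by $Cd^{-5}+C'$.

Group the sources in a cell $V$ with $-\theta_U\chi_Ve$. By (5.1) this group has $L^1$ norm at most $Cs^4(|e|+o(1))$ and integral $O(s^5)$. At distance $d\ge Cs$ its contribution is at most
$$Cs^5(|e|+o(1))d^{-5}+C's^5(1+d^{-4}).$$
Summing over these cells gives at most $C|e|+o(1)$, with $e$ evaluated at the point in question.

Only boundedly many cells are nearer. Their terms $\chi_Ve$ obey the same bound by rescaled Schauder estimates. So do their sources other than the given one, since these are at distance at least $\kappa s/2$. The strengths $m_0$ of the other dipoles contribute $o(1)$. At a fixed distance from the cells, the whole sum is $o(1)$, which proves the second assertion.

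It remains to treat the source $S'$ of the given dipole. Let $L'$ be that dipole, cut off at a fixed radius, and put $b=QS'-L'$. The form $d_A^+L'-S'$ is $O(r)$ with bounded gradient. Thus $b\to0$ in $C^0$ and $d_A^+b\to0$ in $C^{1/2}$. The elliptic system
$$d_A(d_A^-b)=[F\wedge b]-d_A(d_A^+b)$$
now gives $d_Ab\to0$ uniformly. ∎

### 5.4. Solving the equation away from the sources

Between each $B_i$ and its dipole, place the line of dipoles
$$\Psi^{\rm line}(t,x)=R_3\varepsilon^3\int_0^{t_i-2r}\Psi_\varepsilon(t-t',x)\,dt' .$$
Let $\alpha_2$ be the sum of the forms $L(\Psi^{\rm line})$ in axial gauge, cut off at a small distance independent of $\varepsilon$. Let $S_2$ be the sum of their sources.

At distance $d$ from a segment,
$$|\nabla^q\alpha_2|\le C'\varepsilon^3(d+\varepsilon)^{-2-q}.$$
The metric there is Euclidean up to $O(\rho)$. So $F^+_{A+\alpha_1+\alpha_2}-F^+_{A+\alpha_1}-S_2$ is $O(\varepsilon)$ with bounded gradient. Put
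$$\alpha=\alpha_1+\alpha_2,\qquad S=S_1+S_2,\qquad f=F^+_{A+\alpha}-S.$$
Both $\alpha$ and $f$ are $o(1)$ in $C^{1/2}$.

The contraction principle in $C^{1/2}$ gives a unique small solution $w$ of
$$w+\big([\alpha\wedge Qw]+Qw\wedge Qw\big)^+=-f. \tag{5.3}$$
Put $a=Qw$. Then $a=o(1)$ in $C^{1,1/2}$, and $a=0$ if $f=0$. By bootstrapping, $a$ is smooth and depends continuously on $p$.

The connection $A'=A+\alpha+a$ satisfies $F^+_{A'}=S$ off $B''$. On $B''$ it is definite, so a change of metric there makes it anti-self-dual.

We make one adjustment in the collar of $\partial D$, where all dipoles are parked. Let $\chi_i$ be a radial cutoff on $B_i$, equal to $1$ for $|z|\le\lambda/3$ and supported in $|z|<\lambda/2$. Solve (5.3) on $B_i$ with $\chi_iL(m\Psi_r)$ in place of $\alpha_1$. In place of $Q$ use $\chi_id_A^*(d_A^+d_A^*)^{-1}$, with Dirichlet conditions.

All these data are invariant. We obtain an invariant perturbation $\alpha^{\rm sym}$, supported in the balls $|z|<\lambda/2$, with $F^+_{A+\alpha^{\rm sym}}=S$ for $|z|\le\lambda/3$. On the annuli $\lambda/3\le|z|\le\lambda/2$ it is $C^1$-small.

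Let $\zeta$ be a cutoff on $D$, supported in the collar and equal to $1$ on $\partial D$. Before solving (5.3) globally, replace $\alpha$ and $S$ by
$$(1-\zeta)\alpha+\zeta\alpha^{\rm sym},\qquad (1-\zeta)S+\zeta F^+_{A+\alpha^{\rm sym}}.$$
The estimates above persist. The extra source lies in annuli where $A'$ is definite, and it is absorbed by changing the metric there. Over $\partial D$ we now have $f=0$, so $A'=A+\alpha^{\rm sym}$.

### 5.5. Making the connection symmetric around the sources

Fix $i$, and let $c$ now denote its value at the centre of $B_i$. Put $\lambda'=\lambda/16\ell$ and
$$\widehat\psi(t)=\lambda'\,\psi\Big(\frac{t+\lambda/8}{\ell\lambda'}\Big)+r\,\psi\Big(\frac{t-t_i}{r}\Big).$$
Define
$$\begin{aligned}W&=\{-\lambda/4\le t\le t_i+2r,\ \ \rho\le\widehat\psi(t)+\varepsilon\},\\ W'&=\{-\lambda/4-\varepsilon\le t\le t_i+2r+\varepsilon,\ \ \rho\le2(\widehat\psi(t)+\varepsilon)\}.\end{aligned}$$
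Thus $W$ consists of two bulges joined by a thin tube, and it contains the $i$th sources. The sets $W'$ for different $i$ are disjoint.

Our model on $W'$ is $A(J_0,u)$, where $u=\rho^2\Psi$ and
$$\Psi=\Psi^{\rm amb}+\Psi^{\rm line},\qquad \Psi^{\rm amb}=c\,\beta_0(t)+\beta_1(t)\,m\Psi_r(t-t_i,x).$$
Here $\beta_0$ falls from $1$ to $0$ within $(0,r)$, and $\beta_1$ rises from $0$ to $1$ within $(t_i-3r,t_i-2r)$.

**Lemma 5.2.** *On $W'\setminus W$ the curvature of the model is anti-self-dual up to $o(1)\Psi$, and its singular values are at least $\Psi/C$.*

*Proof.* On this set $\Delta_6\Psi=0$, except for cutoff terms. Those terms occur only where $\rho\le2\varepsilon$, and contribute $O(\varepsilon^2)$ to $d^+L(\Psi)$. Also $u=o(1)$. By (3.2), the singular values are comparable to $\Psi$ and $|\nabla u|/\rho$. So we must show that $\rho|\nabla u|\ge u/C$.

Consider first the tube, extended by $2\rho$ beyond each end of the segment. There $\Psi^{\rm line}\ge R_3/C$, so the line term dominates. As $\varepsilon\to0$, with $t$ measured inward from the nearer end, its contribution to $u$ is asymptotic to a multiple of
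$$\rho^{-1}H(t/\rho),\qquad H(\tau)=\int_{-\infty}^\tau(1+y^2)^{-2}\,dy .$$
For this function, $\rho|\nabla u|/u$ is the length of the vector $(H'/H,\,1+\tau H'/H)$. That length is bounded below on $\tau\ge-2$.

Around the dipole bulge the line term is negligible. For $u=m\rho^2/|z|^4$ we have $\rho|\nabla u|=2u$.

At every remaining point, each contributing dipole is at axial distance at least $2\rho$. Each term $u'$ of $u$, including $c\rho^2$, then satisfies $\rho\,\partial_\rho u'\ge u'$. ∎

Now put both $A'-\alpha_2$ and $A(J_0,\rho^2\Psi^{\rm amb})$ in axial gauge, and use these gauges to identify the bundles. The arcs have bounded length and $A'-A=o(1)$ uniformly. So the new gauge differs from the axial gauge of $A$ by $o(1)$.

In axial gauge a connection form is a linear integral of its curvature along the segment from the axis. A curvature difference $\eta$ along that segment thus gives a difference of at most $C\eta\rho$ in the forms. We compare the two curvatures in three zones.

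| Zone | Curvature difference on $W'$ | Lower bound for $\Psi$ on $W'\setminus W$ |
|---|---|---|
| $t\le0$ | $o(1)$ | $c$ |
| $0\le t\le t_i-2r$ | bounded independently of $R_3,\varepsilon$ | $R_3/C$ |
| $t\ge t_i-2r$ | $CK+o(1)$ | $R_1K/C$ |

The first and last rows use Lemma 5.1. The line terms on the two sides agree up to relative error $o(1)$. On $W'\setminus W$ they satisfy $|L(\Psi^{\rm line})|\le C\rho\Psi$ and $|dL(\Psi^{\rm line})|\le C\Psi$.

Hence, for any prescribed $\eta>0$, our choices can be made so that on $W'\setminus W$
$$|F_{A'}-F_{A(J_0,u)}|\le\eta\Psi,\qquad |A'-A(J_0,u)|\le\eta\rho\Psi .$$
Take an invariant cutoff $\chi$, equal to $1$ near $W$ and supported in $W'$, with $|d\chi|\le C/\rho$. By (3.1) and Lemma 5.2, the interpolation from $A'$ to the model is definite on $W'\setminus W$, once $\eta$ is less than an absolute constant. This requirement fixes $R_1$.

We now have an instanton outside the sets $W$, equal to the model near their boundaries.

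### 5.6. Filling

Regard $W$ as a region of the half-plane. The function $u$ is strictly subharmonic away from the sources. It is also strictly subharmonic very near the axis, where its Laplacian tends to $2\Psi>0$.

Choose a smooth disc $\Sigma\subset W$ bounded by the upper graph, a horizontal segment very close to the axis, and two rounded ends of size $\varepsilon$. Then $u$ is strictly subharmonic on $W\setminus\Sigma$ and near $\partial\Sigma$. It remains to verify (3.3).

Parametrize $\partial\Sigma$ as follows.

- Over the first bulge use $t=-\lambda/8-\ell\lambda'\theta$, for $|\theta|\le1$.
- Over the dipole bulge let $(t-t_i)/r$ be a fixed affine function on another fixed interval of the circle.
- On the remaining pieces use speeds whose upper and lower bounds and first derivatives are controlled independently of $\varepsilon$.

On those remaining pieces $u=O(\varepsilon^2)$, $\nabla u=O(\varepsilon)$ and $\nabla^2u=O(1)$. The curvature of $\partial\Sigma$ is $O(\varepsilon^{-1})$. So their boundary data tend to zero in $C^{1,1/2}\times C^0$.

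Divide all the data by $c\lambda'^2$. On the first bulge they converge to $(\psi^2,2\ell\psi)$. On the dipole bulge, by (5.2), their limit has norm at most
$$\frac{Cm/r^2}{c\lambda'^2}\le\frac{CR_1^{1/2}}{R_2}.$$
For $R_2$ large, (3.4) therefore holds. Lemma 3.2 fills each $W$ with a symmetric instanton, continuously over $D$. We obtain a family of instantons on all of $X$. By Lemma 5.1, its curvature at the marked points has changed by $o(1)$.

Over $\partial D$, this family equals the original one outside the balls $|z|<\lambda/2$ in the $B_i$, and it is invariant inside them. Outside $W'$ in such a ball, its curvature on the orbit spheres is $2\sigma\rho^2n\omega$ times a function bounded below by $c-o(1)$. On $W'$ it is close to the model or given by the filling. By §3.2 it is therefore symmetric, up to a gauge transformation homotopic to the identity.

Since $\lambda$ is small, Lemma 3.3 applies on the rescaled balls $B_i$. It joins this boundary family to the original one. Attach that homotopy as a collar of $D$. ∎

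## 6. Proofs of Theorems A and B

Choose a dense sequence $o_1,o_2,\dots$ of distinct points of $X$. For a finite nonempty set $I$ of indices, let $\mathcal I_I$ be the space of instantons definite at every $o_i$ with $i\in I$. Such instantons have holonomy $G$.

**Lemma 6.1.** *Evaluation $\mathcal I_I\to GL_3(\mathbb R)^I$ is a weak equivalence.*

*Proof.* Suppose given a family in $\mathcal I_I$ over $\partial D$, and an extension of its evaluation over $D$. We must lift the extension up to homotopy relative to $\partial D$.

Contract the extension to a constant $(4\sigma_i\Omega^-)_{i\in I}$. Every component of $GL_3(\mathbb R)^I$ contains such a point. Lemma 3.1 lifts the contraction over $\partial D$. So we may assume that the boundary family is standard on fixed balls about the $o_i$, of total energy less than $E_P$.

By convexity it extends to a family of pairs over $D$ that is standard on these balls. Theorems C and D replace this by a family of instantons whose evaluation is arbitrarily close to the constant. The case $j=0$ is included. ∎

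Let $\mathcal I^{\rm def}=\bigcup_I\mathcal I_I$. Let $\mathcal R\subset\prod_i\mathbb R^9$ consist of the sequences of matrices with at least one invertible term.

The space $\mathcal R$ is weakly contractible. Indeed, for a compact family some finite set of indices always supplies an invertible term. Slide a term outside that set to the identity, and then slide all the others to zero.

We use McCord's theorem [M]: a map is a weak equivalence if it is one over every member of an open cover of the target that is closed under finite intersections. With Lemma 6.1, it shows that evaluation $\mathcal I^{\rm def}\to\mathcal R$ is a weak equivalence. So $\mathcal I^{\rm def}$ is weakly contractible.

**Lemma 6.2.** *Every map $S^q\to\mathcal I(P)$ is homotopic into $\mathcal I^{\rm def}$.*

*Proof.* Fix $l>q$. We claim that at each point of $\mathcal I(P)$ the map
$$(a,\mu)\longmapsto\big(d_A^+a-\mu F_A,\ (d_A^-a)(o_1),\dots,(d_A^-a)(o_l)\big)$$
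is onto. Here $\mu:\Lambda^-\to\Lambda^+$ is a variation of the conformal class, supported away from these $l$ points.

The range is closed and of finite codimension in Sobolev spaces. An element of its annihilator consists of a self-dual distribution $\varphi$ and anti-self-dual forms $\xi_i$ at the $o_i$, with
$$d_A^*\Big(\varphi+\sum\xi_i\delta_{o_i}\Big)=0 .$$
Away from the $o_i$, the form $\varphi$ is smooth and closed, and its image in $\operatorname{ad}P$ is orthogonal to that of $F_A$.

The local argument of Freed and Uhlenbeck now applies ([FU, Ch. 3], [DK, §4.3.4]). If $\varphi\ne0$ there, one of $\varphi$ and $F_A$ has rank at most one on an open set. This makes $A$ reducible on an open set. Unique continuation then makes the holonomy algebra abelian, contrary to hypothesis.

So $\varphi+\sum\xi_i\delta_{o_i}$ is a coclosed distribution supported at finitely many points. A leading term of positive order would be self-dual, which ellipticity excludes. A term of order zero would be a two-form annihilated by every contraction. Hence the distribution vanishes, and the claim follows.

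Apply the implicit function theorem in Coulomb gauge, with $\mu$ in a finite-dimensional space. For a compact family it realizes every sufficiently small continuous change of the $l$ evaluation matrices by a homotopy of smooth instantons. The set where all $l$ matrices are singular has codimension $l>q$. A small change therefore avoids it. ∎

Thus $\mathcal I(P)$ is weakly contractible. The principal bundle $\mathcal I(P)\to\mathcal U(P)$ is pulled back from the bundle over $\mathcal B(P)$ whose total space is the affine space of connections. The homotopy exact sequences now give Theorem B. Theorem A follows because $\mathcal B_k\simeq\Omega^3_kSU(2)$ [AJ]. The Corollary follows by obstruction theory for a bundle with fibre $\mathcal I(P)$. ∎
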